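\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf On the range of weights for which inversive distance circle packings are rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The global rigidity theorem of Ge and Xu for the combinatorial $\alpha$-curvature is known for inversive distances $I>-1$ satisfying the structure condition $I_{jk}+I_{ij}I_{ik}\geq0$. We prove it, in Euclidean and hyperbolic background geometry, under a strictly weaker condition on pairs of adjacent faces. Then we show that this condition is necessary for all weights $I\leq 1$ that admit arbitrary radii, and for all weights in $(-1,1)$ outside finitely many explicit hypersurfaces. We further prove that weighted Delaunay packings are rigid with no structure condition, provided that each face of three overlapping circles satisfies three linear inequalities. A flexible packing on a flat torus shows that these inequalities must be strict.
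\end{abstract}

\section{Introduction}

Thurston \cite{T} built cone metrics on a triangulated surface by placing a circle at each vertex and prescribing the angles at which adjacent circles meet. For non-obtuse angles he showed that the cone angles determine the radii. Bowers and Stephenson \cite{BS} replaced the angle by the inversive distance and conjectured that rigidity persists. We ask for which inversive distances it does.

Let $M$ be a connected closed surface with a simplicial triangulation $\T=(V,E,F)$, where $V=\{1,\dots,N\}$, and let $I:E\to(-1,+\infty)$ be a weight. When $I_{ij}\leq1$ we write $I_{ij}=\cos\Phi_{ij}$ with $\Phi_{ij}\in[0,\pi)$. Radii $r\in\R^N_{>0}$ define edge lengths by
$$l_{ij}^2=r_i^2+r_j^2+2I_{ij}r_ir_j\quad\text{or}\quad \cosh l_{ij}=\cosh r_i\cosh r_j+I_{ij}\sinh r_i\sinh r_j$$
in Euclidean or hyperbolic background geometry. We call $r$ \emph{admissible}, or a \emph{circle packing metric}, if the strict triangle inequalities hold on every face. Then $K_i$ denotes $2\pi$ minus the cone angle at $i$. The $\alpha$-curvature is $R_{\alpha,i}=K_i/s_i^\alpha$, where $s_i=r_i$ or $s_i=\tanh\frac{r_i}{2}$ respectively. We put $u_i=\ln s_i$.

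For $I\geq0$, Guo \cite{Guo} proved that $K$ determines the metric locally, and Luo \cite{Luo} proved this globally. Ge and Xu \cite{GX} extended the result to every prescribed $\alpha$-curvature $\overline R$ with $\alpha\overline R\leq0$ (see also \cite{GJ}), and showed by example that this sign condition cannot be dropped. Following Zhou \cite{Z}, Xu \cite{X} replaced $I\geq0$ by the \emph{structure condition}
\begin{equation}\label{S}
\gamma_i^f:=I_{jk}+I_{ij}I_{ik}\geq0\quad\text{at each vertex $i$ of the face }f=\triangle ijk,
\end{equation}
imposed on all faces. To our knowledge this is the weakest condition on $I$ under which the theorem is known, and the generalization in \cite{XZ} assumes it too. Zhou \cite{Z} asked what can be said about rigidity when it fails. In spherical geometry rigidity is false in general \cite{MS}; see \cite{BBL} for recent results on convex packings.

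We shall see that a face may violate (\ref{S}) if its neighbours compensate. For $f=\triangle ijk$ set
$$G_f=1-I_{ij}^2-I_{jk}^2-I_{ik}^2-2I_{ij}I_{jk}I_{ik}.$$
Call $f$ \emph{elliptic} if $G_f>0$. This means that $\Phi_{ij},\Phi_{jk},\Phi_{ik}$ are the angles of a spherical triangle. Define
$$\beta_i^f=\begin{cases}
\arccos\dfrac{\gamma_i^f}{\sin\Phi_{ij}\sin\Phi_{ik}}&\text{if $f$ is elliptic},\\
0&\text{if $f$ is not elliptic and its weights are at most $1$},\\
\pi/2&\text{if some weight of $f$ exceeds $1$}.
\end{cases}$$
In the first case $\beta_i^f$ is a side of that spherical triangle. We say that $I$ satisfies the \emph{hinge condition} if
\begin{description}
\item[(H1)] every face is elliptic or satisfies (\ref{S});
\item[(H2)] $\beta_i^f+\beta_i^g\leq\pi$ whenever two faces $f,g$ share an edge with endpoint $i$.
\end{description}
The structure condition amounts to (H1) together with $\beta_i^f\leq\pi/2$ at every corner. So it implies the hinge condition, and Example \ref{ex1} shows that the converse fails. Our main theorem is the following.

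\begin{theorem}\label{A}
Given $(M,\T,I)$ with $I>-1$ satisfying the hinge condition, let $\alpha\in\R$ and $\overline R:V\to\R$ satisfy $\alpha\overline R\leq0$.
\begin{description}
\item[(1)] At most one Euclidean circle packing metric has $\alpha$-curvature $\overline R$, up to scaling if $\alpha\overline R\equiv0$.
\item[(2)] At most one hyperbolic circle packing metric has $\alpha$-curvature $\overline R$.
\end{description}
\end{theorem}

For intersecting circles the hinge condition is the exact answer.

\begin{theorem}\label{B}
Given $(M,\T,I)$ with $I>-1$, suppose that either
\begin{description}
\item[(a)] $I\leq1$ and (H1) holds, or
\item[(b)] $I<1$ and no face has a vertex $i$ with $\Phi_{ij}+\Phi_{ik}=\pi+\Phi_{jk}$.
\end{description}
Then in each of the two geometries the following are equivalent.
\begin{description}
\item[(1)] The hinge condition holds.
\item[(2)] The conclusion of Theorem \ref{A} holds whenever $\alpha\overline R\leq0$.
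\item[(3)] $K$ determines the metric, up to scaling in the Euclidean case.
\end{description}
\end{theorem}

Condition (a) is Zhou's condition (C1). It describes exactly the weights $I\leq1$ for which all radii are admissible \cite[Lemma 2.4, Remark 2.5]{Z}. Thus Theorem \ref{B} answers his question for the curvature map.

When the hinge condition fails, rigidity survives in a natural class of metrics. A metric is \emph{weighted Delaunay} if $\partial K_i/\partial u_j\leq0$ for every edge $ij$. In the Euclidean case this is the usual condition that the signed distances from the edge to the power centers of its two faces have nonnegative sum \cite{Gl}.

\begin{theorem}\label{C}
Given $(M,\T,I)$ with $I>-1$, suppose that every face whose three weights are less than $1$ satisfies
\begin{equation}\label{Tr}
\Phi_{ij}+\Phi_{ik}<\pi+\Phi_{jk}\quad\text{at each of its vertices } i.
\end{equation}
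If $\alpha\overline R\leq0$, then conclusions (1) and (2) of Theorem \ref{A} hold among weighted Delaunay metrics.
\end{theorem}

Nothing is assumed here about faces having a weight $\geq1$. By Example \ref{ex3}, equality cannot be allowed in (\ref{Tr}). The proof uses a maximum principle, which Luo, Xu and Zheng \cite{LXZ} obtained for regular weights $I\geq0$. The linear description of the Delaunay condition that we exploit has precedents in the work of Bobenko and Lutz \cite{BL} on disjoint circles, and of Fillastre and Izmestiev \cite{FI} on convex hyperbolic cusps, whose vertices correspond to elliptic faces.

Outside cases (a) and (b), in particular when some weights exceed $1$, we prove only that the hinge condition is sufficient. Also, Theorem \ref{B} does not say which individual curvature vectors have several preimages.

Section \ref{s2} collects formulas for one triangle. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}. In Section \ref{s6} we extend Thurston's description of the image of $K$ to weights $I\leq1$ satisfying the hinge condition.

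\section{Inner angles of a triangle}\label{s2}

Put $(\epsilon,S_i,C_i)=(0,r_i,1)$ in Euclidean geometry and $(\epsilon,S_i,C_i)=(1,\sinh r_i,\cosh r_i)$ in hyperbolic geometry. Set
$$\kappa_i=\frac{C_i}{S_i},\qquad \sigma_{ij}=1-I_{ij}^2,\qquad a_{ij}=S_i\kappa_j+I_{ij}C_i,\qquad n_{ij}=\sqrt{a_{ij}^2+\sigma_{ij}}.$$
Then $\lambda_{ij}:=S_jn_{ij}$ equals $l_{ij}$ or $\sinh l_{ij}$ respectively. Let $\rho_{ij}$ be $1$ or $\cosh l_{ij}$ respectively. Since $dr_i/du_i=S_i$, we have
\begin{equation}\label{da}
da_{ij}=\frac{S_i}{S_j}(\rho_{ij}\,du_i-du_j).
\end{equation}
In both geometries $a_{ij}>I_{ij}$, because $\sinh r+I_{ij}\cosh r$ is increasing in $r$.

Fix a face $f=\triangle ijk$, drop the index $f$, and write $a=a_{ij}$, $b=a_{ik}$. Define
\begin{gather*}
q=\sigma_{ik}a^2+2\gamma_iab+\sigma_{ij}b^2+G,\qquad H=\sigma_{ij}b+\gamma_ia,\\
h_k=\sigma_{ij}\kappa_k+\gamma_i\kappa_j+\gamma_j\kappa_i,\qquad Q=\kappa_ih_i+\kappa_jh_j+\kappa_kh_k.
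\end{gather*}
Expanding, one finds
\begin{equation}\label{id}
\begin{gathered}
G=\sigma_{ij}\sigma_{ik}-\gamma_i^2,\qquad q=n_{ij}^2n_{ik}^2-(ab-\gamma_i)^2,\qquad \sigma_{ij}q=H^2+Gn_{ij}^2,\\
H=S_ih_k,\qquad q=S_i^2(Q-\epsilon G).
\end{gathered}
\end{equation}
The derivatives in $u$ below are known in other notation \cite{Guo,Z,X}.

\begin{lemma}\label{formulas}
The triangle inequalities hold if and only if $q>0$. In that case put
$$\omega_{ij}^k=\frac{H}{\sqrt q}=\frac{h_k}{\sqrt{Q-\epsilon G}},\qquad w_{ij}^k=\frac{S_iS_j}{\lambda_{ij}^2}\,\omega_{ij}^k.$$
Both are symmetric in $i,j$, and the inner angle $\theta_i$ satisfies
\begin{gather}
\cos\theta_i=\frac{ab-\gamma_i}{n_{ij}n_{ik}},\qquad \sin\theta_i=\frac{\sqrt q}{n_{ij}n_{ik}},\qquad \frac{\partial\theta_i}{\partial a}=-\frac{\omega_{ij}^k}{n_{ij}^2},\label{cos}\\
\frac{\partial\theta_i}{\partial u_j}=w_{ij}^k,\qquad \frac{\partial\theta_i}{\partial u_i}=-\rho_{ij}w_{ij}^k-\rho_{ik}w_{ik}^j.\label{du}
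\end{gather}
Moreover,
\begin{equation}\label{key}
\sigma_{ij}-(\omega_{ij}^k)^2=G\,n_{ij}^2/q.
\end{equation}
\end{lemma}

\begin{proof}
The numerator in the cosine law is $\frac12(l_{ij}^2+l_{ik}^2-l_{jk}^2)$ or $\cosh l_{ij}\cosh l_{ik}-\cosh l_{jk}$. In both cases it equals $S_jS_k(ab-\gamma_i)$. This gives the formula for $\cos\theta_i$, and by (\ref{id}) its right side lies in $(-1,1)$ exactly when $q>0$. Differentiation gives the rest of (\ref{cos}), and then (\ref{da}) gives (\ref{du}). Finally, (\ref{key}) restates the third identity in (\ref{id}).
\end{proof}

Let $w_{ij}=w_{ij}^k+w_{ij}^{k'}$ be the sum over the two faces on the edge $ij$. Then $L=\partial K/\partial u$ is symmetric and
\begin{equation}\label{L}
x^TLx=\sum_{ij\in E}w_{ij}\left[(x_i-x_j)^2+(\rho_{ij}-1)(x_i^2+x_j^2)\right].
\end{equation}
A metric is weighted Delaunay exactly when all $w_{ij}\geq0$.

If the three weights of $f$ are less than $1$, we write $c_i=c_i^f=\gamma_i/\sqrt{\sigma_{ij}\sigma_{ik}}$. Then $G=\sigma_{ij}\sigma_{ik}(1-c_i^2)$.

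\begin{lemma}\label{types}
Let $f=\triangle ijk$ be a face.
\begin{description}
\item[(1)] If $f$ has a weight $\geq1$, then $G\leq0$. If in addition $G=0$, then all weights of $f$ are at most $1$ and (\ref{S}) holds.
\item[(2)] Suppose all weights of $f$ are less than $1$. Then some corner has $c>-1$, and a corner with $c=-1$ forces equality in (\ref{Tr}) at some vertex. The following are equivalent: (\ref{Tr}) holds; all corners have $c>-1$; $f$ is elliptic or satisfies (\ref{S}).
\item[(3)] If $f$ is elliptic, or satisfies (\ref{S}) and has all weights at most $1$, then $q>0$ for all $a>I_{ij}$, $b>I_{ik}$.
\item[(4)] If $f$ has a weight $\geq1$ or satisfies (\ref{Tr}), then the set $\{(a,b):a>I_{ij},\ b>I_{ik},\ q>0\}$ is convex.
\end{description}
\end{lemma}

\begin{proof}
(1) Say $I_{ij}\geq1$. If the other two weights are nonnegative, then $G\leq0$ by its definition. If, say, $I_{ik}<0$, then $G=\sigma_{ij}\sigma_{ik}-\gamma_i^2\leq0$. In both cases equality forces $I_{ij}=1$ and $I_{jk}=-I_{ik}$, so that $\gamma_i=\gamma_j=0<\gamma_k$.

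(2) We have $\sqrt{\sigma_{ij}\sigma_{ik}}\,(1+c_i)=\cos\Phi_{jk}+\cos(\Phi_{ij}-\Phi_{ik})$. This has the sign of $\pi-\Phi_{jk}-|\Phi_{ij}-\Phi_{ik}|$, which is positive if $\Phi_{jk}$ is the smallest angle. It remains to note that all $|c|<1$ if $G>0$, and all $|c|\geq1$ otherwise.

For (3) and (4), every pair $a>I_{ij}$, $b>I_{ik}$ is realized by the Euclidean triple $\kappa=(1,a-I_{ij},b-I_{ik})$, for which $q=Q$.

(3) If $f$ is elliptic, then $q$ is a positive definite form plus $G$. Otherwise the coefficients of $Q$ are nonnegative and not all zero.

(4) By (1)--(3) we may assume that $G<0$ and that some edge $mp$ of $f$ has $I_{mp}\geq1$. Let $\mathsf G$ be the symmetric $3\times3$ matrix with diagonal entries $1$ and off-diagonal entries $-I$. Then $\det\mathsf G=G$ and $Q=G\,\kappa^T\mathsf G^{-1}\kappa$. Since $\mathsf G$ has positive trace and negative determinant, it has signature $(2,1)$. So $\{Q>0\}$ consists of two opposite convex cones.

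The vector $y=\mathsf G(e_m+e_p)\neq0$ satisfies $y^T\mathsf G^{-1}y=2-2I_{mp}\leq0$. Hence $\kappa^T\mathsf G^{-1}y=\kappa_m+\kappa_p$ has opposite signs on the two cones, and only one of them meets $\R^3_{>0}$.
\end{proof}

\section{Rigidity under the hinge condition}\label{s3}

Let $\mathcal U=\R^N$ or $\R^N_{<0}$ be the range of $u$. For faces with a weight exceeding $1$ we use the following result. The extension by constants in it goes back to \cite{BPS}.

\begin{lemma}[Guo \cite{Guo}, Luo \cite{Luo}, Xu \cite{X}]\label{GLX}
Suppose $f=\triangle ijk$ satisfies (\ref{S}). Then its inner angles extend continuously by constants to all radii, and the extended form $\theta_idu_i+\theta_jdu_j+\theta_kdu_k$ is the differential of a concave $C^1$ function $\mathcal F_f(u_i,u_j,u_k)$. Where the triangle inequalities hold, the Hessian of $\mathcal F_f$ has kernel $\R(1,1,1)$ in Euclidean geometry and is negative definite in hyperbolic geometry.
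\end{lemma}

Let $F_0$ be the set of faces whose weights are all at most $1$. Under (H1) these faces never degenerate, by Lemma \ref{types}(3). So by (\ref{du}) each has a smooth potential $\mathcal F_f$ whose gradient is its triple of angles. This potential need not be concave, so we group the terms of the Hessian by edges. Let $w^0_{ij}$ be the sum of $w_{ij}^k$ over the faces $\triangle ijk\in F_0$.

\begin{lemma}\label{pos}
Under the hinge condition, $w_{ij}^0\geq0$ for all radii, and every face of $F_0$ has at least two edges with $w^0>0$.
\end{lemma}

\begin{proof}
Let $f=\triangle ijk\in F_0$, and let $g=\triangle ijk'$ be the other face on $ij$.

Suppose first that $g\notin F_0$, or that neither face is elliptic. By (H1) and (H2), each face of $F_0$ on $ij$ has $\gamma_i,\gamma_j\geq0$. Hence $w^0_{ij}\geq0$, and equality forces $\sigma_{ij}=\gamma_i^f=\gamma_j^f=0$. In that event $I_{ik}=-I_{jk}$, so the other two edges of $f$ have $\sigma>0$.

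Suppose next that $g\in F_0$ and exactly one face, say $f$, is elliptic. Then $\sigma_{ij}>0$ and $\omega_{ij}^{k'}>0$. By (\ref{key}), $|\omega_{ij}^k|<\sqrt{\sigma_{ij}}\leq\omega_{ij}^{k'}$, so $w^0_{ij}>0$.

Suppose finally that both faces are elliptic. By (\ref{id}),
$$\omega_{ij}^k=\sqrt{\sigma_{ij}}\,\frac{t_k}{\sqrt{t_k^2+n_{ij}^2}},\qquad t_k=\frac{S_ih_k}{\sqrt{G_f}},$$
and likewise for $k'$. This is an odd increasing function of $t_k$, so $w_{ij}$ has the sign of $t_k+t_{k'}$. Since $\gamma_i^f/\sqrt{G_f}=\cot\beta_i^f$,
\begin{equation}\label{hinge}
\frac{t_k+t_{k'}}{S_i}=\sigma_{ij}\Big(\frac{\kappa_k}{\sqrt{G_f}}+\frac{\kappa_{k'}}{\sqrt{G_g}}\Big)
+\kappa_j(\cot\beta_i^f+\cot\beta_i^g)+\kappa_i(\cot\beta_j^f+\cot\beta_j^g).
\end{equation}
By (H2) this is positive.

Thus $w^0_{ij}>0$ whenever $\sigma_{ij}>0$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
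Define
$$\mathcal E(u)=2\pi\sum_{i\in V}u_i-\sum_{f\in F}\mathcal F_f,\qquad u\in\mathcal U.$$
At admissible points $\nabla\mathcal E=K$. The Hessian of $-\sum_{f\in F_0}\mathcal F_f$ is (\ref{L}) with $w^0$ in place of $w$, so this sum is convex by Lemma \ref{pos}. The remaining faces satisfy (\ref{S}), so $\mathcal E$ is convex and $C^1$ by Lemma \ref{GLX}.

If $x^TLx=0$ at an admissible point, the same two lemmas show that $x$ is constant on every face, and that it vanishes in the hyperbolic case. Hence $L$ has kernel $\R\one$ in Euclidean geometry and is positive definite in hyperbolic geometry.

Since $\alpha\overline R\leq0$, the function
$$\Psi(u)=\mathcal E(u)-\sum_i\overline R_i\int_{-1}^{u_i}e^{\alpha t}dt$$
is convex. Two metrics $u$ and $u+v$ with $\alpha$-curvature $\overline R$ are critical points of $\Psi$, so $\Psi$ is constant on the segment joining them. Near $u$ it is smooth, and therefore
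$$v^TLv-\sum_i\alpha\overline R_i e^{\alpha u_i}v_i^2=0.$$
Both $v^TLv$ and $-\sum_i\alpha\overline R_ie^{\alpha u_i}v_i^2$ are nonnegative, so both vanish. In the hyperbolic case $v=0$. In the Euclidean case $v\in\R\one$, and $v=0$ unless $\alpha\overline R\equiv0$.
\end{proof}

\begin{example}\label{ex1}
On any triangulation, give one edge $jk$ a weight $x\in(-1,-\frac14)$ and all other edges the weight $\frac12$. The two faces $\triangle ijk$ on this edge have
$$G=(1+x)(\tfrac12-x)>0,\qquad\gamma_j=\gamma_k=\tfrac12(1+x)>0,\qquad\gamma_i=x+\tfrac14<0.$$
All other faces satisfy (\ref{S}) and have $G=0$, hence $\beta=0$. So the hinge condition holds and the structure condition fails. The angle $\Phi_{jk}$ may be arbitrarily close to $\pi$.
\end{example}

\section{Necessity of the hinge condition}\label{s4}

In Theorem \ref{B}, (1) implies (2) by Theorem \ref{A}, and (2) implies (3) on taking $\alpha=0$. We prove that (3) implies (1).

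In Euclidean geometry $L$ is a weighted graph Laplacian. By the matrix-tree theorem all its cofactors equal $\Delta=\sum_\tau\prod_{e\in\tau}w_e$, where $\tau$ runs over the spanning trees. The next lemma transfers information to hyperbolic geometry.

\begin{lemma}\label{small}
Let $r$ be a Euclidean metric. For small $\delta>0$, $\delta r$ is a hyperbolic metric, locally uniformly in $r$. As $\delta\to0$, its Jacobian $L^{\rm hyp}(\delta r)$ tends to $L(r)$, and $\delta^{-2}\det L^{\rm hyp}(\delta r)$ tends to a positive multiple of $\Delta(r)$.
\end{lemma}

\begin{proof}
We have $\delta\coth(\delta r_i)\to1/r_i$. So by Lemma \ref{formulas} the faces are nondegenerate and the weights $w_{ij}$ converge to the Euclidean ones. By (\ref{L}), $L^{\rm hyp}$ is a weighted Laplacian plus a diagonal matrix of size $O(\delta^2)$ with trace $\delta^2\sum w_{ij}l_{ij}^2+o(\delta^2)$. Here $w$ and $l$ are Euclidean. A Laplacian has determinant zero, so
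$$\det L^{\rm hyp}=\delta^2\Delta\sum_{ij\in E}w_{ij}l_{ij}^2+o(\delta^2).$$
Finally, $\sum w_{ij}l_{ij}^2=\sum_{\triangle ijk}r_ir_jr_k\sqrt Q>0$.
\end{proof}

\subsection{Proof of Theorem \ref{B} in case (a)}

We use a theorem of Ball \cite{Ball}: \emph{a $C^1$ function on an open convex subset of $\R^n$ is strictly convex if its gradient is locally injective and its graph has a locally supporting hyperplane from below at some point.}

All radii are admissible, so the function $\mathcal E$ of Section \ref{s3} is smooth on $\mathcal U$ with $\nabla\mathcal E=K$. At the Euclidean metric $r=\one$, Lemma \ref{formulas} gives $w_{ij}^k=\frac12\cot\theta_k$. Then $x^TLx$ is the Dirichlet integral of the piecewise linear function with vertex values $x$, so $L$ is positive definite on $\one^\perp$. By Lemma \ref{small}, $L^{\rm hyp}(\delta\one)$ has $N-1$ positive eigenvalues and positive determinant for small $\delta$. So it is positive definite.

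Assume (3). Apply Ball's theorem to $\mathcal E$ on $\one^\perp$ in the Euclidean case, where the gradient is $K-\frac{2\pi\chi(M)}{N}\one$, and on $\mathcal U$ in the hyperbolic case. It follows that $L$ is positive semi-definite everywhere. By Lemma \ref{small}, it now suffices to find a Euclidean metric with a negative diagonal entry of $L$ whenever (H2) fails.

Suppose $\beta_i^f+\beta_i^g>\pi$ for the two faces on an edge $ij$. Both faces are then elliptic, and $\cot\beta_i^f+\cot\beta_i^g<0$. Put $r_j=1$, and fix $r_i$ so large that the last two terms of (\ref{hinge}) have negative sum. Give all other vertices the radius $t$, and let $t\to\infty$. Then $w_{ij}$ tends to a negative limit.

For a neighbour $m\neq i$ of $j$ and a face $\triangle jmp$, we have $w_{jm}^p=O(t^{-1})\,\omega_{jm}^p$. If the face is elliptic, then $|\omega_{jm}^p|<1$ by (\ref{key}). Otherwise $p\neq i$ and $h_j,h_m,h_p\geq0$, so $Q\geq\kappa_ph_p$ and $(\omega_{jm}^p)^2\leq h_p/\kappa_p=O(t)$. In both cases $w_{jm}^p\to0$. Hence $L_{jj}=\sum_{m\sim j}w_{jm}<0$ for large $t$. \qed

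\subsection{Proof of Theorem \ref{B} in case (b)}

If (H1) holds, we are in case (a). So suppose (H1) fails on $\triangle123$. By Lemma \ref{types}(2), no corner of $\T$ has $c=-1$. Moreover, $\triangle123$ has $G<0$, a corner with $c<-1$, and a corner with $c>1$.

We shall find a path of Euclidean metrics along which $\Delta$ takes both signs. This suffices. Indeed, $\Delta$ is the Jacobian determinant of $(K_1,\dots,K_{N-1})$ on the slice $u_N=0$, and by Lemma \ref{small} the determinant of $L^{\rm hyp}$ also takes both signs along a path. But an injective $C^1$ map on a connected open set has constant local degree, so its Jacobian determinant cannot take both signs.

Put $m_{ij}=\kappa_i^2+\kappa_j^2+2I_{ij}\kappa_i\kappa_j$. In Euclidean geometry,
\begin{equation}\label{euc}
w_{ij}^k=\frac{\kappa_i\kappa_j}{m_{ij}}\,\omega_{ij}^k,\qquad \sigma_{ij}-(\omega_{ij}^k)^2=\frac{Gm_{ij}}{Q},\qquad \frac{\partial\omega_{ij}^k}{\partial\kappa_k}=\frac{Gm_{ij}}{Q^{3/2}}.
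\end{equation}
As $\kappa_k\to\infty$, we have $Q>0$ eventually and $\omega_{ij}^k\to\sqrt{\sigma_{ij}}$.

Number the vertices so that each $p\geq4$ is adjacent to a smaller one. Suppose $\kappa_1,\dots,\kappa_p$ make all faces inside $\{1,\dots,p\}$ nondegenerate. Weight the edges inside $\{1,\dots,p\}$ as usual, except that $\omega_{ij}^k$ is replaced by $\sqrt{\sigma_{ij}}$ when $k>p$. Let $\Delta_p$ be the spanning tree sum of this weighted graph, so that $\Delta_N=\Delta$.

\medskip\noindent\emph{Step 1: $\Delta_3$ changes sign across a conic.}
By (\ref{euc}), the three edge weights are nonzero and
$$\frac1{w_{ij}}=-\frac{Q\,(\omega_{ij}^k-\sqrt{\sigma_{ij}})}{G\kappa_i\kappa_j}.$$
Therefore, with sums over $k$ and $\{i,j,k\}=\{1,2,3\}$,
$$\Delta_3=-\frac{w_{12}w_{13}w_{23}\,Q}{G\kappa_1\kappa_2\kappa_3}\Big(\sqrt Q-\sum_k\sqrt{\sigma_{ij}}\,\kappa_k\Big).$$
The last factor has the sign of
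$$\Gamma=\frac12\Big[Q-\Big(\sum_k\sqrt{\sigma_{ij}}\,\kappa_k\Big)^2\Big]=\sum_k\sqrt{\sigma_{ik}\sigma_{jk}}\,(c_k-1)\,\kappa_i\kappa_j.$$
The three coefficients of $\Gamma$ are nonzero and not all of one sign. So $\Gamma=0$ is a nonsingular conic which meets $\R^3_{>0}$ in an arc of rays. On this arc $Q>0$, and $\Delta_3$ changes sign across it.

\medskip\noindent\emph{Step 2: adding the vertex $p\geq4$.}
We claim that there is a nonzero form $P_p(\kappa_1,\dots,\kappa_{p-1})$ of degree $d\in\{1,2\}$ such that
\begin{equation}\label{ind}
\Delta_p=\kappa_p^{-d}\big(P_p\,\Delta_{p-1}+o(1)\big)\qquad\text{as }\kappa_p\to\infty.
\end{equation}
We also claim that, if $d=2$, no two mixed coefficients of $P_p$ have opposite signs.

Let $j<p$ be adjacent to $p$. For a face $\triangle jpk$ with $k<p$, homogeneity and (\ref{euc}) give
$$\omega_{jp}^k=\sqrt{\sigma_{jp}}\,c_j+\kappa_p^{-1}\big(\eta\,\kappa_j+G\sigma_{jk}^{-3/2}\kappa_k\big)+O(\kappa_p^{-2}),$$
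where $c_j$, $G$ and the constant $\eta$ depend on the face. Hence $w_{jp}=\mu_j\kappa_j/\kappa_p+O(\kappa_p^{-2})$. Here $\mu_j/\sqrt{\sigma_{jp}}$ is a sum of two terms, one for each face $\triangle jpk$, equal to $c_j$ if $k<p$ and to $1$ if $k>p$.

If some $\mu_j\neq0$, take $d=1$ and $P_p=\sum\mu_j\kappa_j$.

Suppose that all $\mu_j=0$. Then all neighbours of $p$ are smaller than $p$. Otherwise some face $\triangle jpk$ has $j<p<k$, and $\mu_j\neq0$ because $c\neq-1$. So the two faces on each edge $jp$ have opposite values of $c_j$, and these are not $\pm1$. It follows that the numbers $G$ of the faces at $p$ are nonzero and of one sign. Now each $w_{jp}$ is $O(\kappa_p^{-2})$, and $\sum_jw_{jp}=\kappa_p^{-2}(P_p+o(1))$ for a quadratic form $P_p$. Its mixed terms are $2G\sigma_{jk}^{-3/2}\kappa_j\kappa_k$, one for each face $\triangle jpk$. Take $d=2$.

In both cases the trees having $p$ as a leaf contribute $(\sum_jw_{jp})(\Delta_{p-1}+o(1))$, and the other trees contribute $O(\kappa_p^{-2d})$. This proves (\ref{ind}).

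\medskip\noindent\emph{Step 3: choice of the radii.}
Regard $P_p$ as a polynomial in $\kappa_4,\dots,\kappa_{p-1}$, ordered lexicographically with the later variables dominant. Let $P_p^0(\kappa_1,\kappa_2,\kappa_3)\neq0$ be its leading coefficient. Either $P_p^0$ has degree at most $1$, or it equals the quadratic form $P_p$. By Step 2 it is not a multiple of $\Gamma$, so it vanishes on only finitely many rays of the conic.

Choose a short closed segment $J\subset\R^3_{>0}\cap\{Q>0\}$ crossing the conic, on which no $P_p^0$ vanishes and at whose ends $\Delta_3$ has opposite signs. Now choose constants $\kappa_4,\dots,\kappa_N$ in turn, each sufficiently large in terms of the earlier ones. Then all faces are nondegenerate along $J$, and each $P_p$ has the constant sign of $P_p^0$ on $J$. By (\ref{ind}), each $\Delta_p$ has opposite signs at the two ends of $J$. Taking $p=N$ completes the proof. \qed

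\begin{example}
Let $I$ be constant. If $-1<I<0$, then $G=(1+I)^2(1-2I)>0$ and $\gamma=I(1+I)<0$, so every $\beta$ exceeds $\pi/2$. Hence, on every triangulation, a constant weight is rigid if and only if it is nonnegative.
\end{example}

\section{Rigidity of weighted Delaunay metrics}\label{s5}

Assume the hypothesis of Theorem \ref{C}, and let $r,r'$ be weighted Delaunay metrics. Fix a vertex $i$. For each neighbour $j$ put
$$a_j(t)=(1-t)a_{ij}(r)+t\,a_{ij}(r'),\qquad 0\leq t\leq1.$$
By Lemma \ref{types}(4), $q>0$ along this path for each face at $i$. So the quantities $n$, $\theta_i$ and $\omega$ of Section \ref{s2} are defined along it, as functions of the $a_j$. Let $W_j(t)=\omega^++\omega^-$, where $\pm$ denotes the two faces on $ij$. By (\ref{cos}),
\begin{equation}\label{int}
K_i(r')-K_i(r)=\int_0^1\sum_{j\sim i}\frac{W_j\,\dot a_j}{n_j^2}\,dt.
\end{equation}

\begin{lemma}\label{star}
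$W_j(t)\geq0$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
We have $W_j(0),W_j(1)\geq0$. If $W_j$ is negative somewhere, it vanishes at two distinct times. At both times (\ref{key}) gives
\begin{equation}\label{flat}
G^+/q^+=G^-/q^-.
\end{equation}
If $G^+=G^-=0$, then $\omega^\pm$ are constant by (\ref{key}), a contradiction.

Otherwise $G^\pm$ are nonzero and of one sign. The function $H^+/\sqrt{|G^+|}+H^-/\sqrt{|G^-|}$ is affine in $t$ and vanishes at both times, so it vanishes identically. We claim that (\ref{flat}) also holds identically. If $\sigma_{ij}\neq0$, this follows from $\sigma_{ij}q/G=H^2/G+n_j^2$. If $\sigma_{ij}=0$, the definition of $q$ shows that $q^+/G^+-q^-/G^-$ is $a_j(t)>1$ times an affine function of $t$, and this affine function has two zeros. The two identities together give $W_j\equiv0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
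Suppose $r\neq r'$ both have $\alpha$-curvature $\overline R$, and put $v=u'-u$. Exchanging them if necessary, assume $\max v>0$. In the Euclidean case let $X$ be the set of all vertices where $v$ is maximal. In the hyperbolic case let $X$ consist of one such vertex.

If $X=V$, the geometry is Euclidean and $r'$ is a multiple of $r$. Then $K(r')=K(r)$ forces $\alpha\overline R\equiv0$, as required. We assume $X\neq V$ and derive a contradiction. Call an edge between $X$ and $V\setminus X$ a \emph{cut edge}.

\medskip\noindent\emph{Step 1: $W\equiv0$ on cut edges.}
Let $i\in X$. Integrating (\ref{da}) along the segment from $u$ to $u'$ gives $\dot a_j>0$ for $j\notin X$ and $\dot a_j=0$ for $j\in X$. In the hyperbolic case this uses $\rho_{ij}>1$ and $v_i>0$. On the other hand,
$$K_i(r')-K_i(r)=\overline R_i(e^{\alpha u_i'}-e^{\alpha u_i})\leq0.$$
By (\ref{int}) and Lemma \ref{star}, $W_j\equiv0$ for every neighbour $j\notin X$. In particular (\ref{flat}) holds on cut edges.

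\medskip\noindent\emph{Step 2: $G\neq0$ on every face containing a cut edge.}
Suppose a face $f=\triangle ijk$ with $G_f=0$ contains the cut edge $ij$. By (\ref{flat}), the other face on $ij$ also has $G=0$. By Lemma \ref{types}, both faces satisfy (\ref{S}) and have weights at most $1$. Hence $\omega^\pm\geq0$, and both vanish. This gives $\sigma_{ij}=\gamma_i^f=\gamma_j^f=0$, so the other two edges of $f$ have $\sigma>0$. But one of them is also a cut edge, and the same argument shows that it has $\sigma=0$.

\medskip\noindent\emph{Step 3: a recurrence around each vertex of $X$.}
Work at $t=0$. List the neighbours of $i\in X$ periodically as $j_\nu$, $\nu\in\mathbb Z$. Let $\vartheta_\nu\in(0,\pi)$ be the angle at $i$ between $j_\nu$ and $j_{\nu+1}$. For a sequence $y$ put
$$(Dy)_\nu=\frac{y_{\nu+1}-y_\nu\cos\vartheta_\nu}{\sin\vartheta_\nu}+\frac{y_{\nu-1}-y_\nu\cos\vartheta_{\nu-1}}{\sin\vartheta_{\nu-1}}.$$
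Let $\varphi_0=0$ and $\varphi_{\nu+1}=\varphi_\nu+\vartheta_\nu$. The solutions of $Dy=0$ are the linear combinations of $\cos\varphi_\nu$ and $\sin\varphi_\nu$.

Put $d_\nu=a_{j_\nu}/n_{j_\nu}$ and $e_\nu=\dot a_{j_\nu}/n_{j_\nu}$. In the notation of Section \ref{s2}, we have
$$\omega_{ij}^k=n_{ij}\,\frac{b/n_{ik}-(a/n_{ij})\cos\theta_i}{\sin\theta_i},\qquad
d\omega_{ij}^k=\frac{G}{q^{3/2}}\big(n_{ij}^2\,db-(ab-\gamma_i)\,da\big).$$
On a cut edge $ij_\nu$, these formulas together with (\ref{cos}) and (\ref{flat}) give
$$0=W_{j_\nu}=n_{j_\nu}(Dd)_\nu,\qquad 0=\dot W_{j_\nu}=\frac Gq\,n_{j_\nu}(De)_\nu.$$
By Step 2, $(Dd)_\nu=(De)_\nu=0$ whenever $j_\nu\notin X$.

\medskip\noindent\emph{Step 4: the contradiction.}
Suppose some $i\in X$ has no neighbour in $X$. Then $e_\nu=A\cos(\varphi_\nu-\varphi_*)>0$ for all $\nu$, with constants $A,\varphi_*$. This is impossible, since $\varphi_\nu$ increases to infinity in steps less than $\pi$. This settles the hyperbolic case.

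In the Euclidean case, consider a maximal run $j_1,\dots,j_{p-1}\notin X$ of neighbours of a vertex $i\in X$, with $p\geq2$ and $j_0,j_p\in X$. Since $e_0=e_p=0$, we have $e_\nu=A\sin\varphi_\nu$ for $0\leq\nu\leq p$. This is positive for $0<\nu<p$, so $\varphi_p=\pi$. Consequently $d_0+d_p=0$.

Multiply this equation by $r_i$ and sum over all runs at all $i\in X$. Each face with exactly two vertices $i,j$ in $X$ contributes one end of a run at $i$ and one at $j$, and every end arises in this way. The contribution of such a face is
$$r_i\frac{a_{ij}}{n_{ij}}+r_j\frac{a_{ji}}{n_{ji}}=\frac{r_i(r_i+I_{ij}r_j)+r_j(r_j+I_{ij}r_i)}{l_{ij}}=l_{ij}>0.$$
Since $X\neq V$, there is at least one run. So the sum is both zero and positive, a contradiction.
\end{proof}

\begin{example}\label{ex3}
Triangulate a flat torus by equilateral triangles, with $I\equiv\frac12$ and $r\equiv1$. The three circles of a face $A_1A_2A_3$ pass through its center. In polar coordinates about the center, place the $A_i$ at distance $1$ and angles $0,\frac{2\pi}3,\frac{4\pi}3$.

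Insert vertices $B_1,B_2,B_3$ at distance $x\in(0,\frac12)$ and angles $\frac\pi3,\pi,\frac{5\pi}3$, and give them radius $x$. Join them to each other, and join each to its two nearest $A_i$. The new edges have squared lengths $3x^2$ and $1+x^2-x$. So their weights are $\frac12$ and $-\frac12$, independently of $x$.

We obtain a one-parameter family of non-proportional metrics on a single weighted triangulation, with $R_\alpha\equiv0$ for every $\alpha$. They are all weighted Delaunay, because the seven new faces have a common power center inside $A_1A_2A_3$. Six of these faces have intersection angles $\frac{2\pi}3,\frac{2\pi}3,\frac\pi3$, which gives equality in (\ref{Tr}) at one vertex. All other instances of (\ref{Tr}) hold.
\end{example}

\section{The image of the curvature map}\label{s6}

For a nonempty set $A\subset V$, let $\T_A$ be the subcomplex spanned by $A$. Put
$$B(A)=2\pi\chi(\T_A)-\sum(\pi-\Phi_{jk}),$$
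where the sum is over the faces $\triangle ijk$ with $i\in A$ and $j,k\notin A$. The next theorem is known for non-obtuse angles \cite{T,CL} and under the structure condition \cite{GHZ}. Given Section \ref{s3}, the proof follows Thurston's.

\begin{theorem}
Given $(M,\T,I)$ with $-1<I\leq1$ satisfying the hinge condition, the following hold.
\begin{description}
\item[(1)] In Euclidean geometry, $K$ is a diffeomorphism from $\R^N_{>0}$ modulo scaling onto the set of $x\in\R^N$ with $\sum_Vx_i=2\pi\chi(M)$ and $\sum_Ax_i>B(A)$ for all nonempty $A\neq V$.
\item[(2)] In hyperbolic geometry, $K$ is a diffeomorphism from $\R^N_{>0}$ onto the set of $x\in\R^N$ with all $x_i<2\pi$ and $\sum_Ax_i>B(A)$ for all nonempty $A$.
\end{description}
\end{theorem}

\begin{proof}
By Section \ref{s3}, $K$ is an injective local diffeomorphism.

Suppose the radii in $A$ tend to $0$ and the others tend to positive limits. In a face with only the vertex $i$ in $A$, we have $a_{ij}\to I_{ij}$ and $a_{ik}\to I_{ik}$, so $\theta_i\to\pi-\Phi_{jk}$ by (\ref{cos}). In a face with two or three vertices in $A$, the sum of the angles at those vertices tends to $\pi$. If there are $f_2$ and $f_3$ such faces respectively, then $2\chi(\T_A)=2|A|-f_2-f_3$. Hence $\sum_AK_i\to B(A)$.

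Let $\one_A$ be the indicator vector of $A$, with $A\neq V$ in the Euclidean case. Along the ray $u-t\one_A$, the derivative of $\sum_AK_i$ is $-\one_A^TL\one_A<0$. So $K$ takes values in the stated convex set.

Finally, take a sequence leaving every compact set, normalized by $\max r_i=1$ in the Euclidean case. Pass to a subsequence converging in $[0,\infty]^N$. If some $r_i\to\infty$, then $a_{ij}>\sinh r_i+I_{ij}\cosh r_i\to\infty$ for all $j\sim i$, and $K_i\to2\pi$ by (\ref{cos}). Otherwise the set $A$ of radii tending to $0$ is nonempty, and $\sum_AK_i\to B(A)$. Thus $K$ is a proper map into the stated set. Its image is open and closed there, so it is onto.
\end{proof}

\end{document}
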